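\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amssymb, amsthm, natbib}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mone}{\mathbf{1}}
\newcommand{\mc}{\mathbf{c}}
\newcommand{\tx}{\tau_{x}}
\newcommand{\ty}{\tau_{y}}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}

\title{Centrality and the Value of Public Information:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why do squared centralities decide whether a public signal is worth releasing? \citet{Murayama2025} gives necessary and sufficient conditions for public information to harm an agent, and to lower aggregate welfare, in a beauty contest on a directed network. I prove both conditions in full by letting the other agents adjust to the signal first and the agent herself second. The first move affects her only through the accuracy of her neighbors' actions. The second earns her the mean square of her own adjustment. Each effect is found by completing a square. The covariances between actions, on which the original proof rests, never appear, and no variance has to be evaluated.

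\vspace{1em}
\noindent\textbf{Keywords:} Beauty contest, Katz-Bonacich centrality, public information, network games.

\vspace{0.5em}
\noindent\textbf{JEL Classification:} C72, D83, D85
\end{abstract}

\newpage
\section{Introduction}
A firm that prices with an eye on its suppliers is affected twice by a public forecast. The forecast improves its own decision, and it changes the decisions it is trying to match. The first effect is a gain. The second can be a loss if the suppliers rely on the forecast too heavily.

\citet{Murayama2025} determines exactly when the loss prevails. In his model, agent $i$ puts weight $g_{ij}$ on matching agent $j$, and her response to a public signal is proportional to her Katz-Bonacich centrality $c_i$. His main result is that the signal harms $i$ if and only if
\[
c_i^2<\sum_{j\neq i}g_{ij}\,c_j(c_j-2),
\]
together with the corresponding condition for utilitarian welfare. The proof calculates the second moments of the equilibrium actions, substitutes them into the payoff, and cancels terms using the recursion that defines centrality. This paper asks whether the condition can be read off without that calculation.

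It can, by comparing both equilibria with one intermediate profile: everyone except $i$ responds to the public signal, while $i$ still plays her private signal. At this profile, $i$'s error is independent of everyone else's, so she cares only about how far each neighbor is from the state. Neighbor $j$ moves $c_j$ times as far as accuracy calls for. In suitable units, this changes the square of $j$'s distance from her own best forecast from $1$ to $(c_j-1)^2$. Agent $i$ then moves a distance $c_i$ to her best response, and a move to the top of a parabola gains the square of its length. The value of the signal to $i$ is therefore proportional to
\[
\underbrace{c_i^2}_{\text{own adjustment}}
+\ \sum_{j\neq i}g_{ij}\underbrace{\bigl(1-(c_j-1)^2\bigr)}_{j\text{'s gain in accuracy}},
\]
which is Murayama's condition.

Sections \ref{sec:model}, \ref{sec:individual}, and \ref{sec:welfare} give the complete proof, including existence and uniqueness of the linear equilibrium. They use no result from the original paper. The same two steps also yield its result on information sharing and a payoff decomposition for non-Gaussian noise.

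\section{Literature}
The information structure comes from \citet{MorrisShin2002}, whose welfare analysis was extended to general symmetric quadratic games by \citet{AngeletosPavan2007} and \citet{UiYoshizawa2015}. \citet{MyattWallace2019} relate the use of public signals on a network to Bonacich centrality. Propositions \ref{prop:eq}--\ref{prop:welfare} below are Propositions 1--3 of \citet{Murayama2025}, which develops the earlier \citet{Murayama2020}. I claim no novelty for these statements.

Two ingredients of my proof have precedents. First, it is standard that the first-order condition of a quadratic game turns the gain from best responding into a square. The underlying orthogonality goes back to \citet{Radner1962}. It is why payoffs are proportional to squared actions in \citet{Ballester2006} and why welfare can be written in terms of action variances in \citet{UiYoshizawa2015} and \citet{MiyashitaUi2025}. Second, \citet[Section 4.1]{Murayama2026} writes the equilibrium action as an overshoot of the posterior mean and deduces that the gain in forecast accuracy is proportional to $1-(c_j-1)^2$, in my notation. Equation (\ref{accuracy}) below is that observation. His setting there is a continuum of agents whose coordination losses cancel in the aggregate, so welfare consists of accuracy alone.

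In the model studied here, coordination losses count toward welfare, and they are the source of the covariances in the original proof. My contribution is the intermediate profile, which removes these covariances and reduces the theorem to the two observations above.

\section{Model}\label{sec:model}
The assumptions are exactly those of \citet{Murayama2025}.

\vspace{1em}
\noindent\textbf{Payoff Function.}
Each agent $i\in N=\{1,\ldots,n\}$, $n\geq 2$, chooses $a_i\in\mR$. In state $\theta\in\mR$ she receives
\begin{equation}\label{payoff}
u_i(a,\theta)=-(1-d_i^{out})(a_i-\theta)^2-\sum_{j\neq i}g_{ij}(a_i-a_j)^2 .
\end{equation}
The network $G=[g_{ij}]$ is nonnegative with zero diagonal and need not be symmetric. Its row sums $d_i^{out}=\sum_j g_{ij}$ are less than one. Its column sums $d_i^{in}=\sum_j g_{ji}$ are unrestricted.

\vspace{1em}
\noindent\textbf{Information Structure.}
The prior on $\theta$ is uniform on $\mR$. Agent $i$ sees a private signal $x_i=\theta+\ve_i$ and a public signal $y=\theta+\ve_y$. The errors are normal with mean zero and are independent of one another and of $\theta$. Each $\ve_i$ has precision $\tx>0$, and $\ve_y$ has precision $\ty>0$. Set $\ga=\tx/(\tx+\ty)$.

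Write $\mE_i$ for $i$'s posterior expectation and $\mE$ for expectation over the errors. Although the prior is improper, $\mE[\mE_i[F]]=\mE[F]$ for every integrable function $F$ of the errors. This standard fact is verified in Appendix \ref{app:prior}.

The posterior mean is $\mE_i[\theta]=\ga x_i+(1-\ga)y$, so the public signal revises $i$'s forecast by
\[
v_i\equiv\mE_i[\theta]-x_i=(1-\ga)(y-x_i)=(1-\ga)(\ve_y-\ve_i).
\]
The number $\kappa\equiv\mE[v_i^2]$ is positive and the same for all $i$. The proof needs nothing else about it.\footnote{Its value is $\kappa=(1-\ga)^2(\tx^{-1}+\ty^{-1})=(1-\ga)/\tx$.} For $j\neq i$,
\begin{equation}\label{beliefs}
\mE_i[x_j]=\mE_i[\theta]=x_i+v_i,
\qquad
\mE_i[v_j]=(1-\ga)(y-x_i-v_i)=\ga v_i .
\end{equation}

\vspace{1em}
\noindent\textbf{Equilibrium.}
The weights in (\ref{payoff}) add up to one. Hence $\mE_i[u_i]$ is a quadratic in $a_i$ with leading coefficient $-1$, and it is maximized at
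\begin{equation}\label{BR}
a_i=(1-d_i^{out})\,\mE_i[\theta]+\sum_{j\neq i}g_{ij}\,\mE_i[a_j].
\end{equation}
Every strategy linear in $(x_i,y)$ can be written uniquely as $a_i=p_ix_i+t_iv_i$. By (\ref{beliefs}), such a profile satisfies (\ref{BR}) if and only if
\begin{equation}\label{system}
\mathbf{p}-\mone=G(\mathbf{p}-\mone),
\qquad
\mathbf{t}=\mathbf{p}+\ga G\mathbf{t}.
\end{equation}
The row sums of $G$ are below one, so $I-G$ and $I-\ga G$ are invertible. The only solution is thus $\mathbf{p}=\mone$ and $\mathbf{t}=\mc$, where $\mc\equiv(I-\ga G)^{-1}\mone$ is the vector of \textit{Katz-Bonacich centralities}.\footnote{Allowing intercepts $k_i$ adds the equation $\mathbf{k}=G\mathbf{k}$, which forces $\mathbf{k}=\mathbf{0}$.} Without the public signal, the $v$ terms are absent and only the first equation in (\ref{system}) remains. This proves the following.

\begin{prop}\label{prop:eq}
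With the public signal, the unique linear equilibrium is
\[
a_i^*=x_i+c_iv_i=(1-\ga)c_i\,y+\bigl(1-(1-\ga)c_i\bigr)x_i .
\]
Without it, the unique linear equilibrium is $a_i=x_i$.
\end{prop}

\section{Results}
Let $x=(x_i)_{i\in N}$ and $U_i(a)\equiv\mE[u_i(a,\theta)]$. At each profile used below, $u_i$ is a function of the errors alone, so $U_i$ does not depend on $\theta$. The value of public information is $\Delta U_i\equiv U_i(a^*)-U_i(x)$ for agent $i$ and $\Delta W\equiv\sum_i\Delta U_i$ in the aggregate.

\subsection{Individual Payoff}\label{sec:individual}
I pass from $x$ to $a^*$ through the profile $(x_i,a^*_{-i})$.

\vspace{1em}
\noindent\textbf{Step 1: The others adjust.}
Let $j\neq i$, and let $a_j$ be either $x_j$ or $a_j^*$. The error $\ve_i=x_i-\theta$ has mean zero and is independent of $a_j-\theta$, which depends only on $\ve_j$ and $\ve_y$. Hence $\mE[(x_i-a_j)^2]=\mE[\ve_i^2]+\mE[(a_j-\theta)^2]$, and (\ref{payoff}) gives
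\begin{equation}\label{others}
U_i(x_i,a^*_{-i})-U_i(x)=\sum_{j\neq i}g_{ij}\,\mE\bigl[(x_j-\theta)^2-(a_j^*-\theta)^2\bigr].
\end{equation}
Now $\mE_j[(a_j-\theta)^2]=\mathrm{Var}_j[\theta]+(a_j-\mE_j[\theta])^2$. The gap $a_j-\mE_j[\theta]$ equals $-v_j$ at $x_j$ and $(c_j-1)v_j$ at $a_j^*$. The posterior variance cancels in the difference, leaving
\begin{equation}\label{accuracy}
\mE\bigl[(x_j-\theta)^2-(a_j^*-\theta)^2\bigr]=\kappa\bigl(1-(c_j-1)^2\bigr)=\kappa\,c_j(2-c_j).
\end{equation}

\vspace{0.5em}
\noindent\textbf{Step 2: Agent $i$ adjusts.}
Against $a^*_{-i}$, her interim payoff is a quadratic with leading coefficient $-1$ and maximizer $a_i^*$. Replacing $x_i$ with $a_i^*$ therefore raises it by exactly $(a_i^*-x_i)^2$. Taking expectations,
\begin{equation}\label{own}
U_i(a^*)-U_i(x_i,a^*_{-i})=\mE\bigl[(a_i^*-x_i)^2\bigr]=\kappa\,c_i^2 .
\end{equation}

\vspace{0.5em}
Adding the two steps proves the first main result.

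\begin{prop}\label{prop:individual}
For every agent $i$,
\begin{equation}\label{DU}
\Delta U_i=\kappa\Bigl(c_i^2+\sum_{j\neq i}g_{ij}\,c_j(2-c_j)\Bigr).
\end{equation}
In particular, $\Delta U_i<0$ if and only if $c_i^2<\sum_{j\neq i}g_{ij}\,c_j(c_j-2)$.
\end{prop}

The proof also accounts for the number $2$ in the condition. A neighbor with $c_j=2$ overshoots her posterior mean by as much as she would have fallen short of it without the signal. She is then exactly as accurate as before and contributes nothing to (\ref{others}).

\begin{example}\label{ex}
Take the network in Example 1 of \citet{Murayama2025}. Bob and Carol put weight $\beta$ on each other, and Ann puts weight $\alpha$ on Bob. With $\ga=15/16$, $\beta=14/15$, and $\alpha=4/15$, the centralities are $c_B=c_C=8$ and $c_A=3$. Measure payoffs in units of $\kappa$. The signal lowers Bob's accuracy by $48$, which costs Ann $48\alpha=12.8$ in Step 1. Her own adjustment recovers only $3^2=9$, so she loses $3.8$. Bob and Carol each gain $8^2-48\beta=19.2$.
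\end{example}

\subsection{Aggregate Welfare}\label{sec:welfare}
When (\ref{DU}) is summed over $i$, the term $c_j(2-c_j)$ receives total weight $\sum_i g_{ij}=d_j^{in}$. This proves the second main result.

\begin{prop}\label{prop:welfare}
The welfare effect of public information is
\begin{equation}\label{DW}
\Delta W=\kappa\sum_{i\in N}\bigl(c_i^2+d_i^{in}c_i(2-c_i)\bigr).
\end{equation}
In particular, $\Delta W<0$ if and only if $\sum_{i\in N}c_i\bigl((1-d_i^{in})c_i+2d_i^{in}\bigr)<0$.
\end{prop}

An agent's adjustment is counted once, for herself, and her change in accuracy is counted $d_i^{in}$ times, for those who follow her. If Example \ref{ex} has $m$ agents in Ann's position, then $\Delta W=\kappa(38.4-3.8m)$, which is negative once $m\geq 11$.

\subsection{Endogenous Information Sharing}
The argument does not require that everyone see $y$. Suppose it is commonly known that only the agents in $S\subseteq N$ do.\footnote{Disclosure to a subset of agents is studied by \citet{CornandHeinemann2008} and, on networks, by \citet{Murayama2026}.} For $i\in S$, let $c_i^S$ be $i$'s centrality in the restriction of $G$ to $S$. For $i\notin S$, let $c_i^S=0$.

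\begin{prop}\label{prop:subset}
The unique linear equilibrium is $a_i=x_i+c_i^Sv_i$. Its payoff gains over the profile $x$ are given by (\ref{DU}) and (\ref{DW}) with $\mc^S$ in place of $\mc$.
\end{prop}

Suppose agent 1 owns $y$ and can either publish it or keep it. Keeping it is the case $S=\{1\}$, where $c_1^S=1$ and all other entries vanish. She then gains $\kappa$, and welfare rises by $\kappa(1+d_1^{in})$. So she strictly prefers to keep the signal while publication would strictly raise welfare if and only if $\Delta U_1<\kappa$ and $\Delta W>\kappa(1+d_1^{in})$. This is Proposition 4 of \citet{Murayama2025}.

\section{Discussion}
\subsection{Comparison with the Original Proof}
The proof in \citet{Murayama2025} is elementary, and the saving here lies in the calculations that become unnecessary. With $X_i=a_i^*-\theta$, that proof derives three formulas: one for $\mE[X_i^2]$, one for $\mE[X_iX_j]$, and one for $\sum_jg_{ij}\mE[X_iX_j]$. It uses the centrality recursion a second time to obtain the third, converts terms in $\ty$ into terms in $\tx$, and collects the results in the expanded payoff. The shape of the condition emerges only after these cancellations.

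Steps 1 and 2 produce the two terms of (\ref{DU}) directly. They involve neither the precisions nor the recursion, and neither equilibrium payoff has to be computed. The equilibrium argument is shorter as well. In the coordinates $(x_i,v_i)$, the system (\ref{system}) is triangular, so no separate argument is needed to show that the weights on the two signals sum to one.

\subsection{Non-Gaussian Noise}
Normality serves only to express the two effects in terms of centralities. The decomposition holds without it, even when equilibrium strategies are nonlinear.

\begin{prop}\label{prop:general}
Let the errors be independent, with arbitrary densities of mean zero and finite variance. Up to null sets, there is a unique equilibrium of the form $a_i^*=x_i+\delta_i$, where each $\delta_i$ is a square-integrable function of $y-x_i$. The profile $x$ is an equilibrium without the public signal, and
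\[
U_i(a^*)-U_i(x)=\mE\bigl[(a_i^*-x_i)^2\bigr]+\sum_{j\neq i}g_{ij}\,\mE\bigl[(x_j-\theta)^2-(a_j^*-\theta)^2\bigr].
\]
\end{prop}

Thus, for any such noise, public information can harm an agent only by making at least one of her neighbors less accurate.

\section{Conclusion}
The value of a public signal to an agent is the mean square of her own adjustment plus the weighted gain in her neighbors' accuracy. With Gaussian signals, each adjustment is the agent's forecast revision multiplied by her centrality. These two facts give Murayama's conditions for individual and aggregate losses on every network that his model allows.

\appendix
\section*{Appendix: Proofs}
\setcounter{section}{1}

\subsection{Iterated expectations under the uniform prior}\label{app:prior}
The argument is the classical one for location models \citep{Pitman1939}. Let $f_i$ and $f_y$ be the densities of $\ve_i$ and $\ve_y$. Given $(x_i,y)$, the posterior density of $\theta$ is proportional to $f_i(x_i-\theta)f_y(y-\theta)$. Equivalently, the posterior density of $\ve_i$ at $e$ is proportional to $f_i(e)f_y(e+y-x_i)$. This is the conditional density of $\ve_i$ given $\ve_y-\ve_i=y-x_i$. Under both laws, $\ve_y=\ve_i+y-x_i$ and the remaining errors are independent with their original distributions. Hence $\mE_i[F]=\mE[F\mid\ve_y-\ve_i]$, and $\mE[\mE_i[F]]=\mE[F]$. \qed

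\subsection{Proposition \ref{prop:subset}}
A linear profile has the form $a_i=p_ix_i+t_iv_i$ with $t_i=0$ for $i\notin S$. Agents in $S$ have the beliefs (\ref{beliefs}). An agent $i\notin S$ has $\mE_i[\theta]=\mE_i[x_j]=x_i$ and $\mE_i[v_j]=0$ for $j\neq i$. So the first equation in (\ref{system}) holds in every row, and the second is imposed only in the rows $i\in S$. The unique solution is $\mathbf{p}=\mone$ and $\mathbf{t}=\mc^S$. Equation (\ref{others}) is unchanged. Equations (\ref{accuracy}) and (\ref{own}) hold for agents in $S$ by the same arguments as before, and both read $0=0$ for agents outside $S$. \qed

\subsection{Proposition \ref{prop:general}}
Appendix \ref{app:prior} does not use normality. Subtracting $x_i$ from (\ref{BR}) therefore shows that the equilibrium condition is
\[
\delta_i=\mE\Bigl[-\ve_i+\sum_{j\neq i}g_{ij}(\ve_j+\delta_j)\Bigm|\ve_y-\ve_i\Bigr]
\quad\text{for all }i.
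\]
Conditional expectation does not increase the $L^2$ norm. In the norm $\max_i\|\delta_i\|_{L^2}$, the right-hand side is thus a contraction with modulus $\max_id_i^{out}<1$, and it has a unique fixed point. Without the public signal, $\mE_i[\theta]=\mE_i[x_j]=x_i$, so $x$ satisfies (\ref{BR}). Finally, (\ref{others}) uses only that $\ve_i$ has mean zero and is independent of $(\ve_j,\ve_y)$, and the first equality in (\ref{own}) uses only that $a_i^*$ is a best response. Their sum is the stated identity. \qed

\end{document}
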